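# Pointwise inference in Bayesian changepoint models with polylogarithmically many particles

Claude

*Autonomous unpublished manuscript*

## 1 Outline

In a Bayesian changepoint model with independent segments, the posterior expectations at all $n$ timepoints can be computed in time proportional to the number of *particles*, the candidate segments retained by the forward algorithm (Siems, 2020, Theorem 3). Without pruning there are about $n^2/2$ particles. Pruning reduces this number for favourable data, at an uncontrolled loss of accuracy.

We give deterministic algorithms that guarantee both accuracy and cost, whatever the number and position of the changes. They cover exponential families of any fixed dimension, analytic likelihoods and a wide class of length distributions. Under mild size conditions, accuracy $\varepsilon$ requires only $\operatorname{polylog}(n/\varepsilon)$ particles per timepoint, and exact posterior sampling takes near-linear expected time. For Gaussian means in any dimension, we show that the exponent in our particle bound is optimal. A separate algorithm treats the Laplacian change in median model in near-linear time.

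## 2 Introduction

The recursions for product partition models go back to Barry and Hartigan (1992). Fearnhead (2006) uses them for exact sampling, and Fearnhead and Liu (2007) and Adams and MacKay (2007) for online inference. Siems (2020) adds the pointwise inference mentioned above. All of these need at least quadratic time in their exact form.

Several ways of lowering the cost are known. Fearnhead (2006), Adams and MacKay (2007) and Siems (2020) discard particles of small weight, which saves little when segments are long. Fearnhead and Liu (2007) resample and control the error of each resampling step. Yang, Fearnhead and Grose (2026) merge similar particles under a fixed budget, in models with at most one change. Veness et al. (2013) reach a logarithmic cost per observation by using a special prior. We know of no published method that guarantees near-linear cost together with a prescribed accuracy for the given posterior.

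Our approach rests on the following observation. A segment of noticeable weight cannot gain much from being split. This forces the segment posteriors of all relevant particles to lie close to a linear space of polylogarithmic dimension. Most particles can therefore be expressed through a few others, even when none of them has a small weight.

The comparison with a split segment is the idea behind PELT (Killick, Fearnhead and Eckley, 2012). Removing mixture components along linear dependencies is Carathéodory's construction, known as recombination (Litterer and Lyons, 2012). Beylkin, Monzón and Yang (2018) reduce mixtures through their Gram matrix. Further borrowed tools are credited where they appear.

Section 3 specifies the model and Section 4 develops two forward algorithms. Section 5 derives the main theorem, exact sampling and examples. Section 6 deals with the Laplacian model, Section 7 proves the lower bound, and Section 8 discusses the remaining restrictions.

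## 3 Model assumption

The segment heights are independent with prior $\mathcal J$ on a measurable space $\mathbb X$, and $\|\cdot\|_p$ is the norm of $L^p(\mathcal J)$. Let $f_i(x)>0$ be the likelihood of observation $y_i$ at height $x$. The segment $(j,i]$ consists of $y_{j+1},\dots,y_i$. For $0\le j\le i\le n$ put

$$L_{ji}=\prod_{j<l\le i}f_l,\qquad m_{ji}=\int L_{ji}\,d\mathcal J\in(0,\infty),\qquad h_{ji}=L_{ji}/m_{ji}.$$

Thus $h_{ji}$ is the density of the segment posterior with respect to $\mathcal J$. Multiplying an $f_i$ by a constant changes no posterior.

The prior probability of a segmentation is proportional to the product of given weights $w(j,i)>0$ over its segments. Multiplying each $w(j,i)$ by $t_i/t_j$, for positive numbers $t_0,\dots,t_n$, leaves this prior unchanged. We call $(j,i]$ *inner* if $0<j<i<n$. The weights of first and last segments are unrestricted, so any residual time distribution with positive weights is allowed.

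Fix an accuracy $\varepsilon\in(0,1)$. One known integer $T\ge2$ bounds the size of the problem.

**(T)** We have $n\le e^T$ and $1/\varepsilon\le e^T$. Inner weights lie in $[e^{-T},e^T]$, and $\|h_{ji}\|_4\le e^T$ for all segments.

The inner weights are assumed to have one of two forms.

**(W1)** $w(j,i)=\langle\alpha_j,\beta_i\rangle$ with given $\alpha_j,\beta_i\in\mathbb R^r$ of norm at most $e^T$.

**(W2)** $w(j,i)=g(i-j)$ with an arbitrary function $g$.

Geometric lengths give the constant weight $q/(1-q)$. After rescaling, negative binomial lengths with $r$ successes give a polynomial of degree $r-1$ in $i-j$, and so satisfy (W1). Power laws and discretized log-normal lengths satisfy (W2), with $|\ln g|$ of order $\ln n$ and $\ln^2n$, respectively.

The last assumption says that the loglikelihoods nearly lie in a space of small dimension. Put $u=30T$.

**(L)** There are a measurable set $\Theta$ with $\mathcal J(\Theta^c)\le e^{-5u}$, a number $M\ge1$, and an $N$-dimensional space $V$ of bounded measurable functions on $\Theta$ that contains the constants, with the following property. For each $i$ there are $c_i\in\mathbb R$ and $\psi_i\in V$ such that $|\ln f_i-c_i-\psi_i|\le e^{-4u}$ and $|\psi_i|\le M$ on $\Theta$.

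Let $H(D)\le\binom{D+N-1}{N-1}$ be the dimension of the span of all products of at most $D$ elements of $V$. Define

$$M'=10u+2nM+2,\qquad K=\lceil1+N\log_2M'\rceil\cdot H(800Nu).$$

Section 5.2 shows that $T$ and $K$ are polylogarithmic in $n/\varepsilon$ for standard models. The algorithms do not need to know $\Theta$, $V$ or $K$.

We count exact real operations, including elementary functions. Except in Section 6, we also count each *elementary integral* as one operation. These are the integrals $\int FL_{ji}\,d\mathcal J$, where $F$ is $1$ or the function of interest, and the inner products of two segment likelihoods with a common endpoint. In conjugate models, prefix sums of the sufficient statistics give the $m_{ji}$ and these inner products in closed form. The integrals involving $F$ are also taken as given by Siems (2020, Theorem 3).

Starting from $a_0=b_n=1$, the forward and backward recursions are

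$$A_i=\sum_{j<i}a_jw(j,i)L_{ji},\quad a_i=\int A_i\,d\mathcal J,\qquad B_j=\sum_{i>j}w(j,i)L_{ji}b_i,\quad b_j=\int B_j\,d\mathcal J.$$

The normalizing constant is $Z=a_n=b_0$. Let $\tilde q_i$ be the posterior probability that a segment starts at timepoint $i$. Let $p_i$ be the posterior density, with respect to $\mathcal J$, of the height $X_i$ at that timepoint. The following identities are those behind the theorem of Siems.

**Lemma 1.** *We have $\tilde q_{i+1}=a_ib_i/Z$ for $0<i<n$, and*

$$Zp_i=B_0+\sum_{l=1}^{i-1}(a_lB_l-A_lb_l).\tag{1}$$

*Proof.* The product $a_ib_i$ is the total weight of the segmentations with a cut after $i$. Furthermore, $Zp_i=\sum_{j<i\le k}a_jw(j,k)L_{jk}b_k$. Passing from $i=l$ to $i=l+1$ adds the terms with $j=l$ and removes those with $k=l$. ∎

## 4 Forward inference

Throughout Sections 4 and 5 we assume (T) and (L), and put

$$\delta=e^{-12T},\qquad\eta=2e^{-7T}.$$

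### 4.1 Propagation of errors

Our algorithms produce functions $\hat A_i$ and numbers $\hat a_i=\int\hat A_i\,d\mathcal J$, with $\hat a_0=1$. We compare them with one exact step from the computed values,

$$\tilde A_i=\sum_{j<i}\hat a_jw(j,i)L_{ji},\qquad\tilde a_i=\int\tilde A_i\,d\mathcal J.$$

**Lemma 2.** *Suppose that for all $i\le t$*

$$\|\hat A_i-\tilde A_i\|_{4/3}\le\eta\,\tilde a_i.\tag{2}$$

*Then, for these $i$,*

$$(1-\eta)^i\le\hat a_i/a_i\le(1+\eta)^i,\qquad\|\hat A_i-A_i\|_{4/3}\le4n\eta e^Ta_i.$$

*In particular, $|\hat a_i/a_i-1|\le2n\eta\le\frac12$.*

*Proof.* By (2), $|\hat a_i-\tilde a_i|\le\eta\tilde a_i$. All terms of the recursion are positive, so the first claim follows by induction. It implies $|\tilde A_i-A_i|\le2n\eta A_i$ pointwise and $\tilde a_i\le2a_i$. Since $A_i/a_i$ is a mixture of the $h_{ji}$, we have $\|A_i\|_{4/3}\le e^Ta_i$. The triangle inequality gives the second claim. ∎

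We will insert errors at a time $t$ and carry them to a later time $i<n$. If the earlier $\hat a_j$ are positive, then $\hat a_tm_{ti}\le\tilde a_i/w(t,i)\le e^T\tilde a_i$ for $0<t<i$. Hölder's inequality therefore gives, for every function $\Delta$,

$$\|\hat a_tL_{ti}\Delta\|_{4/3}\le\hat a_tm_{ti}\|h_{ti}\|_4\|\Delta\|_2\le e^{2T}\tilde a_i\|\Delta\|_2.\tag{3}$$

### 4.2 The span of the relevant particles

We call $(j,t]$ *homogeneous* if $m_{jt}\ge e^{-u}m_{jk}m_{kt}$ for all $j\le k\le t$. The empty segment $(t,t]$ is included.

**Lemma 3.** *For every $t$ there is a subspace $U_t\subseteq L^2(\mathcal J)$ of dimension at most $K$ such that $h_{jt}$ has distance at most $e^{-u}$ from $U_t$ whenever $(j,t]$ is homogeneous.*

*Proof.* We rescale the $f_i$ so that $c_i=0$. Below, $j$ ranges over the starts of homogeneous segments ending at $t$.

*Step 1: removing a small set.* Let $\Theta'$ be the part of $\Theta$ on which the densities $h$ of all segments are at most $e^{2u}$. Markov's inequality and a union bound give $\mathcal J(\Theta\setminus\Theta')\le n^2e^{4T-8u}\le e^{-5u}$. By Hölder's inequality,

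$$\|h_{jt}\mathbb 1_{\mathbb X\setminus\Theta'}\|_2\le e^T(2e^{-5u})^{1/4}\le e^{-u}/2.\tag{4}$$

It now suffices to approximate $h_{jt}$ uniformly on $\Theta'$ within $e^{-u}/2$. For the rest of the proof, all functions are restricted to $\Theta'$.

*Step 2: an almost monotone family.* Define

$$\varphi_j=10u+\ln m_{jt}-\sum_{j<l\le t}\psi_l\ \in V.$$

Then

$$|\varphi_j-10u+\ln h_{jt}|\le ne^{-4u},\tag{5}$$

and so $\varphi_j\ge7u$. By (4), $h_{jt}\ge\frac12$ somewhere on $\Theta'$. Hence $\ln m_{jt}\le nM+2$ and $\varphi_j\le M'$.

For $j<k\le t$, homogeneity yields

$$h_{jt}=h_{jk}h_{kt}\,\frac{m_{jk}m_{kt}}{m_{jt}}\le e^{3u}h_{kt}.$$

Together with (5) and $\varphi_k\ge7u$, this gives

$$\varphi_j\ge\varphi_k-3.5u\ge\varphi_k/2.\tag{6}$$

*Step 3: few groups.* We go through the indices in decreasing order. The first index leads the first group. A later index $j$ joins the current group, with leader $k$, if $\varphi_j\le4N\varphi_k$ everywhere. Otherwise it leads a new group. Let $k_1>\dots>k_s$ be the leaders.

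We bound $s$ by a determinant argument familiar from barycentric spanners (Awerbuch and Kleinberg, 2008). Let $\mathcal B$ be the unit ball of $V$ in the supremum norm on $\Theta'$. Normalize a determinant on $V$ so that its largest absolute value on tuples from $\mathcal B$ is $1$. Let $D_l$ be its largest absolute value on tuples from $\mathcal B\cup\{\varphi_{k_1},\dots,\varphi_{k_l}\}$. Then $1\le D_l\le M'^N$.

Take a basis $(e_\nu)$ that attains $D_l$, where $l<s$. By (6) and $\varphi_{k_l}\ge1$, each of its elements satisfies $|e_\nu|\le2\varphi_{k_l}$. Expand $\varphi_{k_{l+1}}=\sum_\nu z_\nu e_\nu$ and evaluate at a point where $\varphi_{k_{l+1}}>4N\varphi_{k_l}$. This shows $\sum_\nu|z_\nu|>2N$, so some $|z_\nu|$ exceeds $2$. Exchanging this $e_\nu$ for $\varphi_{k_{l+1}}$ gives $D_{l+1}>2D_l$. Consequently $s\le1+N\log_2M'$.

*Step 4: approximation within a group.* Let $j$ belong to the group of $k$, so that $\varphi_k/2\le\varphi_j\le4N\varphi_k$. Put $\Omega_k=\{\varphi_k\le24u\}$. Outside $\Omega_k$ we have $\varphi_j>12u$, and thus $h_{jt}\le e^{1-2u}$. On $\Omega_k$ we have $0\le\varphi_j\le96Nu$.

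Let $\pi$ be the Taylor polynomial of $e^{-x}$ at $0$ of degree $D=800Nu$. Its error on $[0,96Nu]$ is at most $(96e/800)^{D+1}\le e^{-D}$. By (5), on $\Omega_k$,

$$|h_{jt}-e^{10u}\pi(\varphi_j)|\le2ne^{-2u}+e^{10u-D}\le e^{-u}/2.$$

Hence $e^{10u}\mathbb 1_{\Omega_k}\pi(\varphi_j)$ is the required approximation. For each group, these functions lie in a space of dimension at most $H(D)$. We take $U_t$ to be the sum of these spaces. ∎

For $0<j\le t<n$, define the weighted particle

$$G_{jt}=(\hat a_j/\hat a_t)L_{jt}.$$

**Corollary 1.** *Suppose that (2) holds up to time $t$. Then $\|G_{jt}\|_2\le3e^{2T}$. If $\|G_{jt}\|_2\ge\delta e^{-T}$, then $G_{jt}$ has distance at most $3e^{-29T}$ from $U_t$.*

*Proof.* Write $G_{jt}=\omega h_{jt}$ with $\omega=\hat a_jm_{jt}/\hat a_t$. We have $a_t\ge e^{-T}a_jm_{jt}$, so Lemma 2 gives $\omega\le3e^T$. This proves the first claim.

The lower bound on the norm implies $\omega\ge\delta e^{-2T}$, and therefore $a_jm_{jt}\ge\delta e^{-2T}a_t/3$. For $j<k<t$, the segmentations ending with $(j,k]$ and $(k,t]$ show that $a_t\ge e^{-2T}a_jm_{jk}m_{kt}$. Hence $m_{jt}\ge e^{-17T}m_{jk}m_{kt}$, and Lemma 3 applies. ∎

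### 4.3 Pruning by recombination

Assume (W1). We keep a set $S$ of particles with multipliers $\theta_j>0$, and regard $G_{jt}\alpha_j$ as an element of $L^2(\mathcal J;\mathbb R^r)$.

**Pseudocode 1 (Forward inference with recombination).** Start with $S=\emptyset$. For $t=1,\dots,n-1$:

1. Set $\hat A_t=w(0,t)L_{0t}+\sum_{j\in S}\theta_j\hat a_jw(j,t)L_{jt}$ and compute $\hat a_t$.
2. Add $t$ to $S$ with $\theta_t=1$. Compute the Gram matrix $\Gamma$ of $(G_{jt}\alpha_j)_{j\in S}$.
3. While $\Gamma-\delta^2I$ is not positive definite:
   - Find $z\ne0$ with $z^\top\Gamma z\le\delta^2|z|^2$, and choose its sign so that $\sum_jz_j\le0$.
   - Replace $\theta$ by $\theta+sz$, where $s=\min_{z_j<0}\theta_j/|z_j|$.
   - Delete the indices with $\theta_j=0$ from $S$ and $\Gamma$.

Symmetric Gaussian elimination, stopped at the first nonpositive pivot, performs the test and finds $z$ in $O(|S|^3)$ operations.

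**Lemma 4.** *Pseudocode 1 satisfies (2), and $|S|\le rK$ after each timepoint. It takes $O(n(rK)^3)$ time and $O((rK)^2)$ working space.*

*Proof.* Each pass through Step 3 deletes an index, so there are at most $n$ passes in total. The choice of sign ensures that $\sum_j\theta_j\le n$ at all times. It also ensures that the negative entries of $z$ carry at least half of $\sum_j|z_j|$. As $s|z_j|\le\theta_j$ for these entries, we get $s|z|\le2n$. Therefore

$$\Delta=s\sum_jz_jG_{jt}\alpha_j\quad\text{has norm at most }2n\delta.$$

Without Step 3, we would have $\hat A_i=\tilde A_i$. A pass at time $t<i$ changes $\hat A_i-\tilde A_i$ by $\hat a_tL_{ti}\langle\Delta,\beta_i\rangle$. By (3) and induction over $i$,

$$\|\hat A_i-\tilde A_i\|_{4/3}\le n\cdot2n\delta e^{3T}\tilde a_i\le\eta\tilde a_i.$$

When Step 3 ends, $\Gamma-\delta^2I$ is positive definite. In particular, $\|G_{jt}\|_2>\delta e^{-T}$ for all $j\in S$. By Corollary 1, each $G_{jt}\alpha_j$ is within $3e^{-28T}$ of $U_t\otimes\mathbb R^r$. If $|S|>rK$, the projections onto this space are linearly dependent. Some unit vector $z$ would then satisfy $(z^\top\Gamma z)^{1/2}\le3\sqrt n\,e^{-28T}<\delta$, a contradiction.

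The complexity follows because there are at most $2n$ eliminations, each of order at most $rK+1$. ∎

### 4.4 Arbitrary length distributions

Under (W2), the weights may have full rank. We use the block scheme of online convolution (van der Hoeven, 2002). Let $\ell(t)$ be the largest power of two dividing $t$, and put

$$I_t^-=(t-\ell(t),t],\qquad I_t^+=(t,t+\ell(t)].$$

Each pair $0<j<i$ lies in exactly one of the sets $I_t^-\times I_t^+$. This is seen from the highest binary digit in which $j-1$ and $i-1$ differ. Each $i\le n$ lies in $O(\ln n)$ of the sets $I_t^+$, and $\sum_{t<n}\ell(t)=O(n\ln n)$.

**Pseudocode 2 (Forward inference with convolution).** For $t=1,\dots,n-1$:

1. Set $\hat A_t=w(0,t)L_{0t}+\sum_{k:\,t\in I_k^+}\sum_{s\in S_k}W_{ks}(t)\hat a_sL_{st}$ and compute $\hat a_t$.
2. Start with $S_t=\emptyset$ and scan $j\in I_t^-$. Add $j$ to $S_t$ if $G_{jt}$ has distance greater than $\delta$ from the span of the particles added so far. Record coefficients $c_{js}$ with $\|G_{jt}-\sum_{s\in S_t}c_{js}G_{st}\|_2\le\delta$.
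3. For each $s\in S_t$, compute $W_{ts}(i)=\sum_{j\in I_t^-}c_{js}g(i-j)$ for all $i\in I_t^+$ with $i<n$ by a fast Fourier transform.

**Lemma 5.** *Pseudocode 2 satisfies (2), and $|S_t|<2K$ for all $t$. It takes $O(nK(K+\ln n)\ln n)$ time.*

*Proof.* For $j\in I_t^-$ and $i\in I_t^+$, the algorithm replaces $\hat a_jL_{ji}=\hat a_tL_{ti}G_{jt}$ by $\hat a_tL_{ti}\sum_sc_{js}G_{st}$. Summing (3) over $j<i$ gives an error of at most $n\delta e^{3T}\tilde a_i\le\eta\tilde a_i$.

To bound $|S_t|$, we use the volume argument for greedy bases (compare DeVore, Petrova and Wojtaszczyk, 2013). Suppose that $2K$ particles have been added, and consider the map $z\mapsto\sum_sz_sG_{st}$ on $\mathbb R^{2K}$. By Gram–Schmidt, the product of its singular values exceeds $\delta^{2K}$. By Corollary 1, all singular values are at most $3\sqrt n\,e^{2T}$, and at least $K$ of them are at most $3\sqrt n\,e^{-29T}$. Their product is thus at most $(9e^{-26T})^K<\delta^{2K}$, a contradiction.

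With an incremental Cholesky factorization, Step 2 costs $O(\ell(t)K^2)$. Step 3 costs $O(\ell(t)K\ln n)$ and Step 1 costs $O(K\ln n)$. Summing over $t$ completes the proof. ∎

## 5 Pointwise inference

The assumptions are invariant under time reversal. Running the same algorithms backwards thus gives $\hat B_j$ and $\hat b_j$ for $0<j<n$. We compute $\hat B_0=\sum_iw(0,i)L_{0i}\hat b_i$ directly, with $\hat b_n=1$, and put $\hat Z=\hat b_0$.

**Theorem 1.** *Assume (T) and (L), and let $F\in L^4(\mathcal J)$. There is a deterministic algorithm that computes $Z$ and $\tilde q_2,\dots,\tilde q_n$ with relative error at most $\varepsilon$, and $\mathbb E(F(X_i)\mid y_{1:n})$ for all $i$ with absolute error at most $\varepsilon\|F\|_4$.*

**(I)** *Under (W1), it uses at most $rK+1$ particles for each $\hat A_t$ and $\hat B_t$ with $0<t<n$. It takes $O(n(rK)^3)$ time and $O(n+(rK)^2)$ space.*

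**(II)** *Under (W2), it uses $O(K\ln n)$ particles for each of these functions and takes $O(nK(K+\ln n)\ln n)$ time.*

*Proof.* Put $\rho=2n\eta\le4e^{-6T}$. By Lemmas 2, 4 and 5, the numbers $\hat a_l$, $\hat b_l$ and $\hat Z$ have relative error at most $\rho$. Hence $\hat a_l\hat b_l/\hat Z$ has relative error at most $4\rho\le\varepsilon$.

Define $\hat p_i$ by substituting the computed quantities into (1). Since $a_lb_l\le Z$, Lemma 2 gives

$$\|\hat a_l\hat B_l-a_lB_l\|_{4/3}\le\hat a_l\cdot2\rho e^Tb_l+\rho a_l\cdot e^Tb_l\le4\rho e^TZ.$$

The same bound holds for the other terms of (1), and there are fewer than $2n$ terms. As $\|p_i\|_{4/3}\le e^T$, division by $\hat Z$ yields

$$\|\hat p_i-p_i\|_{4/3}\le16n\rho e^T+2\rho e^T\le72e^{-4T}\le\varepsilon.$$

Hölder's inequality now gives the claimed accuracy of $\int F\hat p_i\,d\mathcal J$.

During the two passes we store $\hat a_l$, $\hat b_l$, $\int F\hat A_l\,d\mathcal J$ and $\int F\hat B_l\,d\mathcal J$. This costs two elementary integrals per particle. All $n$ expectations then follow from (1) by one cumulative sum. ∎

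In particular, every $\hat p_i$ is within $\varepsilon$ of $p_i$ in total variation.

### 5.1 Sampling

For sampling, a rejection step removes the approximation error altogether.

**Corollary 2.** *After one forward pass, independent segmentations can be drawn from the exact posterior in $O(n)$ expected time each.*

*Proof.* Put $\hat a_n=\tilde a_n$ and start at $i=n$. Move from $i$ to $j<i$ with probability

$$(1-\eta)\,\hat a_jw(j,i)m_{ji}/\hat a_i.$$

By (2), these probabilities sum to at most one. With the remaining probability, restart. On reaching $0$ with $k$ segments, accept with probability $(1-\eta)^{n-k}$, and restart otherwise.

The factors $\hat a_j$ telescope. One trial therefore returns a given segmentation with probability $(1-\eta)^nZ/\hat a_n$ times its posterior probability. By Lemma 2, this factor is at least $1-2n\eta\ge\frac12$. If each move scans $j=i-1,i-2,\dots$ until its choice is made, a trial inspects each index at most once. ∎

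### 5.2 The exponential family and other examples

In this subsection the dimension $d$, the rank $r$ and the prior are fixed. We suppose that the logarithmic bounds required of the weights are $O(\ln(n/\varepsilon))$.

**Exponential families.** If $\ln f_i(x)=c_i+\langle s_i,\xi(x)\rangle-\Psi(x)$ with $s_i\in\mathbb R^d$, take $V=\operatorname{span}(1,\xi_1,\dots,\xi_d,\Psi)$. Then

$$K=O\big((T+\ln M)\,T^{d+1}\big)$$

for any prior. Gaussian regression with arbitrary covariates and unknown variance also has a space $V$ of fixed dimension.

**Gaussian change in mean.** Let $y_i\sim\mathcal N(x,\lambda_i^{-1}I_d)$ with known $\lambda_i$, and let $\mathcal J=\mathcal N(0,I_d)$. For a segment, put $P=\sum\lambda_l$ and $s=\sum\lambda_ly_l$. Dropping constant factors from the $f_l$, we have

$$L=e^{\langle s,x\rangle-P|x|^2/2},\qquad m=(1+P)^{-d/2}e^{|s|^2/(2+2P)}.\tag{7}$$

Hence $h\le(1+P)^{d/2}\exp(\max_l|y_l|^2/2)$. Take $V=\operatorname{span}(1,x_1,\dots,x_d,|x|^2)$ and let $\Theta$ be a ball of radius $O(\sqrt T)$. Then $H(D)\le\binom{2D+d}{d}$. If the $\lambda_i$ and $|y_i|$ are at most $e^{O(T)}$, we obtain

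$$K=O(T^{d+1}).$$

For unit variances and any data with $|y_i|^2=O(\ln(n/\varepsilon))$, Theorem 1(I) therefore uses $O(\ln^{d+1}(n/\varepsilon))$ particles per timepoint and $O(n\ln^{3d+3}(n/\varepsilon))$ time.

**Categorical data.** Under a Dirichlet prior, no condition on the data is needed. Let $\hat x$ maximize a segment likelihood $L$, and let $z$ range over a fixed closed ball inside the open simplex. The points $(1-1/n)\hat x+z/n$ form a set of prior mass $n^{-O(1)}$ on which $L\ge L(\hat x)/4$. Thus $h\le n^{O(1)}$ and $T=O(\ln(n/\varepsilon))$. Taking $\Theta=\{\min_kx_k\ge e^{-CT}\}$ with a large constant $C$ gives $M=O(T)$.

**Analytic likelihoods.** Let $\mathbb X=[0,1]^d$, and let $\mathcal J$ have a density that is bounded away from zero. Suppose that the $\ln f_i-c_i$ extend to uniformly bounded holomorphic functions on a fixed complex neighbourhood of $\mathbb X$. They are then uniformly Lipschitz, so $h=O(n^d)$ and $T=O(\ln(n/\varepsilon))$. Their Chebyshev expansions converge geometrically, so $V$ may consist of the polynomials of degree $O(T)$. This gives $N=O(T^d)$, $H(D)=O((DT)^d)$ and $K=T^{O(d^2)}$.

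Examples are logistic regression with bounded covariates and the Student $t$ location model with arbitrary data.

## 6 The Laplacian change in median model

Let $f_i(x)=e^{-|y_i-x|/\sigma}$ and let $\mathcal J$ be a Laplace distribution. This is the running example of Siems (2020), whose unpruned algorithm takes $O(n^3\ln n)$ time. Each observation contributes its own kink, so (L) is of no use here.

We work with piecewise polynomials instead, in an upward and a downward pass as in the fast multipole method (Greengard and Rokhlin, 1987). Neither (T) nor (L) is assumed, and the cost of all integrals is included.

**Theorem 2.** *Let the inner weights be given as $w(j,i)=\langle\alpha_j,\beta_i\rangle$ with $\alpha_j,\beta_i\in\mathbb R^r$. Put $R=(\max_iy_i-\min_iy_i)/\sigma$, and let $F$ be a polynomial of fixed degree. In time*

$$O\big(nr(1+R)\operatorname{polylog}(n/\varepsilon)\big),$$

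*one can compute $Z$ and $\tilde q_2,\dots,\tilde q_n$ with relative error $\varepsilon$, and all $\mathbb E(F(X_i)\mid y_{1:n})$ with absolute error $\varepsilon\max_l\mathbb E(|F(X_l)|\mid y_{1:n})$.*

*Proof.* Let $\sigma=1$ and $Y=[\min y_i,\max y_i]$, and set $f_i=1$ for $i>n$. In this proof, $\eta=c\varepsilon/n^2$ with a small constant $c$.

*Approximation.* A *block* is an interval $I=(s,s+\ell]$ of timepoints, where $\ell$ is a power of two that divides $s$. Cut $Y$ at the observations in $I$ and at the grid $\min y_i+\mathbb Z/\ell$. The resulting partition $\mathcal P_I$ has $O(\ell(1+R))$ cells and refines the partitions of both halves of $I$.

On each cell, $\ln L_{s,s+\ell}$ is affine and varies by at most $1$. These affine pieces are obtained by merging those of the two halves. Let $E_I$ be the cellwise Taylor polynomial of $L_{s,s+\ell}$ of degree $k$. Its relative error is at most $e^2/(k+1)!$.

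Below, every segment is split into $O(\ln n)$ blocks. We let $\hat L_{ji}$ be the product of the corresponding $E_I$ on $Y$, and put $\hat L_{ji}=L_{ji}$ outside $Y$. For a suitable $k=O(\ln(n/\varepsilon))$, we have $|\hat L_{ji}/L_{ji}-1|\le\eta$ everywhere.

*Block products.* Given $t$ and numbers $c_j$, we compute

$$\sum_{j\in I_t^-}c_j\int F\hat L_{ji}\,d\mathcal J\qquad\text{for all }i\in I_t^+.\tag{8}$$

Write $I'$ and $I''$ for the left and right halves of a block $I$. The upward pass through $I_t^-$ is

$$\Phi_{\{j\}}=c_j,\qquad\Phi_I=\Phi_{I'}E_{I''}+\Phi_{I''}.$$

Each $\Phi_I$ is a polynomial of degree $O(k\ln n)$ on the cells of $\mathcal P_I$.

The downward pass through $I_t^+$ starts from the signed measure $\nu_{I_t^+}=F\Phi_{I_t^-}\mathcal J$ on $Y$ and sets

$$\nu_{I'}=\nu_I,\qquad\nu_{I''}=E_{I'}\nu_I.$$

The contribution of $Y$ to (8) is $\int E_{\{i\}}\,d\nu_{\{i\}}$.

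We store only the moments of $\nu_I$ up to order $k(1+\log_2|I|)$ on each cell of $\mathcal P_I$. They determine the corresponding moments for both halves, because $E_{I'}$ has degree $k$ on these cells and the cells of the halves are unions of them. The initial moments are integrals of polynomials against a Laplace density, which have closed forms. Each block $I$ thus costs $|I|(1+R)\operatorname{polylog}(n/\varepsilon)$ operations.

For $x$ beyond an endpoint $y_*$ of $Y$, we have

$$L_{ji}(x)=\frac{L_{0i}(y_*)}{L_{0j}(y_*)}\,e^{-(i-j)|x-y_*|}.$$

After rescaling rows and columns, each tail therefore contributes a convolution with a kernel known in closed form. A fast Fourier transform computes it. Altogether, (8) costs $\ell(t)(1+R)\operatorname{polylog}(n/\varepsilon)$ operations.

*Recursion.* Once $\hat a_t$ is known, we evaluate (8) for $F$ and for the constant $1$, taking as $c_j$ each of the $r$ coordinates of $\hat a_j\alpha_j$. We combine the results with $\beta_i$. The integrals for $j=0$ come from one downward pass that starts with $F\mathcal J$, or with $\mathcal J$, on a block containing all timepoints. Their tails are computed directly.

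This yields $\hat a_i$ and $\int F\hat A_i\,d\mathcal J$ for $\hat A_i=\sum_{j<i}\hat a_jw(j,i)\hat L_{ji}$ and all $i<n$ within the stated time. The backward quantities are obtained by time reversal, and $\hat B_0$ from the integrals for $j=0$.

By induction, $(1-\eta)^n\le\hat A_i/A_i\le(1+\eta)^n$ pointwise, and likewise for $\hat B_j$. After division by $Z$, each term of (1) thus has relative error $O(n\eta)$. Each term is also bounded by one of the densities $p_l$. Summing the errors proves the theorem. ∎

## 7 A lower bound for the number of particles

Pruning, resampling and reweighting all represent the filter as a linear combination of segment posteriors. We show that no such representation can improve the bound $K=O(T^{d+1})$ of Section 5.2 by more than a power of $\ln T$.

**Theorem 3.** *Fix $d\ge1$. There is a $c>0$ such that for every large $T$ there is a Gaussian change in mean problem in $\mathbb R^d$ with geometric lengths and the following properties.*

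**(I)** *It satisfies (T) with $\varepsilon=e^{-T}$, (W1) with $r=1$, and (L) with $K=O(T^{d+1})$.*

**(II)** *It has $n\ge c\,(T/\ln T)^{d+1}$ observations.*

**(III)** *Every linear combination of $h_{0n},\dots,h_{n-1,n}$ that omits at least one of them has $L^1(\mathcal J)$-distance greater than $\varepsilon$ from $p_n$.*

*Proof.* Let $D$ be a large integer, and put $n=D^{d+1}$, $\Lambda=D\ln D$ and $\tau=D^{-d/2}$. Implied constants depend only on $d$.

*Step 1: one scale.* Let $\Xi=\{0,1/D,\dots,(D-1)/D\}^d$. The matrix $(e^{\tau\langle\gamma,\xi\rangle})_{\gamma,\xi\in\Xi}$ is the $d$-th Kronecker power of a Vandermonde matrix. Its nodes $e^{\tau k/D^2}$, $0\le k<D$, lie in $[1,e]$ and are at least $\tau/D^2$ apart. By Lagrange's formula, its inverse has norm $e^{O(\Lambda)}$. Hence there is a $\sigma=e^{-O(\Lambda)}$ with

$$\max_{\gamma\in\Xi}\Big|\sum_{\xi\in\Xi}z_\xi e^{\tau\langle\gamma,\xi\rangle}\Big|\ge\sigma|z|\qquad\text{for all }z\in\mathbb R^\Xi.\tag{9}$$

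Let $\kappa\ge5$ and $\mathbf 1=(1,\dots,1)$. For $l=1,\dots,D^d$ and $\gamma\in\Xi$, define $R_l(\gamma)\in\mathbb R^\Xi$ by

$$R_l(\gamma)_\xi=\exp\Big(\langle2\kappa\mathbf 1+\tau\gamma,\ \kappa\mathbf 1+\xi\rangle-\tfrac12(1+lD^{-d})\,|\kappa\mathbf 1+\xi|^2\Big).$$

This entry is the product of $e^{\tau\langle\gamma,\xi\rangle}$, a factor at least $1$ that does not depend on $\xi$, and a factor that does not depend on $\gamma$. The last factor is at least $e^{2d\kappa^2-d(\kappa+1)^2}\ge e^{\kappa^2/2}$. By (9), for every $l$ and every hyperplane through the origin, some $R_l(\gamma)$ has distance at least $\sigma e^{\kappa^2/2}$ from that hyperplane.

Choose $\gamma_1,\dots,\gamma_{D^d}$ to maximize the absolute determinant of the matrix with rows $R_l(\gamma_l)$. The maximum is positive, since independent rows can be chosen one at a time. By maximality, each row has distance at least $\sigma e^{\kappa^2/2}$ from the span of the others. The smallest singular value is therefore at least $\tau\sigma e^{\kappa^2/2}$. We fix $\kappa^2=O(\Lambda)$ such that this is at least $3n+1$.

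*Step 2: many scales.* Put $\rho=12d\kappa^2$. For $k=1,\dots,D$, define $n$ functions of the form (7) and $n$ test points by

$$P_{kl}=\rho^{2k}(1+lD^{-d}),\qquad s_{kl}=\rho^k(2\kappa\mathbf 1+\tau\gamma_l),\qquad x_{k\xi}=\rho^{-k}(\kappa\mathbf 1+\xi).$$

The function with index $(k,l)$ takes the value $R_l(\gamma_l)_\xi$ at $x_{k\xi}$. At $x_{k'\xi}$ with $k'\ne k$, its logarithm is at most $d\kappa^2(6b-b^2/2)$, where $b=\rho^{k-k'}$. This is at most $1$, both for $b\le1/\rho$ and for $b\ge\rho$.

The $n\times n$ matrix of all values is thus block diagonal up to a matrix of norm at most $3n$. Its smallest singular value is at least $1$.

*Step 3: the data.* Order the pairs $(P_{kl},s_{kl})$ by decreasing $P$ as $(P_j,s_j)$, $0\le j<n$, and put $(P_n,s_n)=(0,0)$. Define

$$\lambda_i=P_{i-1}-P_i>0,\qquad y_i=(s_{i-1}-s_i)/\lambda_i.$$

The functions of Step 2 are then exactly the $L_{jn}$.

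The statistics $(P,s)$ of any segment are a difference of two such pairs. They satisfy $|s|^2\le\chi P$ with $\chi=2d(2\kappa+1)^2=O(\Lambda)$. Indeed, within scale $k$ we have $|s|^2\le d\tau^2\rho^{2k}\le dP$. Otherwise, if $k$ is the larger scale, $P\ge\rho^{2k}/2$ and $|s|^2\le d\rho^{2k}(2\kappa+1)^2$. Furthermore, $\ln(1+P_0)=O(\Lambda)$. By (7), every segment satisfies

$$L\le e^{\chi/2},\qquad e^{-O(\Lambda)}\le m\le e^{\chi/2},\qquad|\nabla L|\le\sqrt{P_0}\,e^{\chi/2}.$$

Give all segments the weight $w=e^{-\chi/2}/n$, which defines a geometric prior. Then $Z\le\sum_k\binom{n-1}{k-1}n^{-k}\le1$. The coefficient of $L_{jn}$ in $p_n$ is thus $a_jw/Z\ge w^2m_{0j}\ge e^{-O(\Lambda)}$.

*Step 4: the error.* Subtract from $p_n$ a combination that omits one particle. The difference is $\sum_jz_jL_{jn}$ with $|z|\ge e^{-O(\Lambda)}$. By Step 2, its absolute value is at least $|z|/\sqrt n$ at some test point. Its gradient is at most $|z|e^{O(\Lambda)}$, so it retains half of this value on a ball of radius $e^{-O(\Lambda)}$. All test points lie in the unit ball. The $L^1(\mathcal J)$-norm of the difference is therefore at least $e^{-O(\Lambda)}$.

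Given $T$, take the largest $D$ with $CD\ln D\le T$, for a sufficiently large constant $C$. This proves (II) and (III). Part (I) follows from Step 3 and Section 5.2. ∎

## 8 Discussion

The theorem of Siems (2020) bounds the cost of pointwise inference by the number of particles. Theorem 1 bounds that number and the error at the same time, with no condition on how often the data change. Under (W1), the forward pass is an online algorithm whose working space does not grow beyond $O((rK)^2)$. For Gaussian means with known, possibly unequal variances, Theorem 3 shows that the worst-case number of particles is $T^{d+1}$ up to a factor of order $(\ln T)^{d+1}$.

Some restrictions remain. The parameter $T$ is large when the data conflict strongly with the prior. Condition (T) excludes hard limits on segment lengths, and Poisson lengths make $T$ large. For non-conjugate models, Theorem 1 bounds the number of elementary integrals but not the cost of each. The cost in Theorem 2 is linear in the range of the data. The lower bound concerns particle representations and does not exclude linear-time algorithms of another kind. Finally, we count exact arithmetic operations and have not optimized the constants. A floating-point implementation would need its own rounding analysis.

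## List of References

Adams, R. P. and D. J. C. MacKay (2007). Bayesian online changepoint detection. arXiv:0710.3742.

Awerbuch, B. and R. Kleinberg (2008). Online linear optimization and adaptive routing. *Journal of Computer and System Sciences* 74, 97–114.

Barry, D. and J. A. Hartigan (1992). Product partition models for change point problems. *Annals of Statistics* 20, 260–279.

Beylkin, G., L. Monzón and X. Yang (2018). Reduction of multivariate mixtures and its applications. arXiv:1806.03226.

DeVore, R., G. Petrova and P. Wojtaszczyk (2013). Greedy algorithms for reduced bases in Banach spaces. *Constructive Approximation* 37, 455–466.

Fearnhead, P. (2006). Exact and efficient Bayesian inference for multiple changepoint problems. *Statistics and Computing* 16, 203–213.

Fearnhead, P. and Z. Liu (2007). On-line inference for multiple changepoint problems. *Journal of the Royal Statistical Society B* 69, 589–605.

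Greengard, L. and V. Rokhlin (1987). A fast algorithm for particle simulations. *Journal of Computational Physics* 73, 325–348.

Killick, R., P. Fearnhead and I. A. Eckley (2012). Optimal detection of changepoints with a linear computational cost. *Journal of the American Statistical Association* 107, 1590–1598.

Litterer, C. and T. Lyons (2012). High order recombination and an application to cubature on Wiener space. *Annals of Applied Probability* 22, 1301–1327.

Siems, T. (2020). Bayesian changepoint analysis. Doctoral thesis, University of Greifswald. arXiv:2006.10428.

van der Hoeven, J. (2002). Relax, but don't be too lazy. *Journal of Symbolic Computation* 34, 479–542.

Veness, J., M. White, M. Bowling and A. György (2013). Partition tree weighting. *Data Compression Conference*. arXiv:1211.0587.

Yang, Z., P. Fearnhead and D. Grose (2026). Bagel: a fast Bayesian online changepoint detection algorithm for linear models via posterior merging. arXiv:2611.03230.
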